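# The nonlinear Li–Yau inequality from the Hopf–Lax formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the sharp Li–Yau inequality of Banerjee, Garofalo and Mahmoudian for the normalized parabolic $p$-Laplace equation on closed manifolds with nonnegative Ricci curvature. The Hopf–Lax formula, combined with the time change $t\mapsto t/(1+ct)$, maps subsolutions to subsolutions with the same initial values. The inequality then follows from the comparison principle, which we prove by inserting a polynomial between the subsolution and the supersolution. We use no regularized equation, no Bochner identity and no Crandall–Ishii lemma.

## 1. Introduction

Let $M$ be a closed connected Riemannian $n$-manifold with $\operatorname{Ric}\ge0$, and let $1<p<\infty$. Put
$$N=n+p-2,\qquad a=\frac{N}{2(p-1)}.$$
We consider the equation
$$u_t=\Delta u+(p-2)|\nabla u|^{-2}\,\nabla^2u(\nabla u,\nabla u).\tag{1}$$

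For a unit vector $e$, write
$$L_e\phi=\Delta\phi+(p-2)\nabla^2\phi(e,e).$$
This operator is elliptic because $p>1$. A continuous function $u$ is a *subsolution* of (1) if, whenever $\phi$ is smooth and $u-\phi$ has a local maximum at a point, then at that point
$$\phi_t\le L_e\phi\quad\text{for some unit vector $e$ with }\nabla\phi\in\mathbb Re .$$
*Supersolutions* are defined with local minima and the reverse inequality, and a *solution* is both. Any unit vector may be chosen when $\nabla\phi=0$. So this is the usual viscosity definition by semicontinuous envelopes, as in [BGM, JL].

**Theorem.** *Let $u$ be a positive solution of (1) on $M\times(0,T)$, where $T\le\infty$.*

*(a) For all $x,y\in M$ and $0<s<t<T$,*
$$u(x,s)\le u(y,t)\Big(\frac ts\Big)^{a}\exp\frac{d(x,y)^2}{4(p-1)(t-s)}.$$

*(b) If $\phi$ is differentiable at $(y,t)$ and $\log u-\phi$ has a local minimum there, then*
$$\phi_t-(p-1)|\nabla\phi|^2+\frac at\ge0\quad\text{at }(y,t).$$
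*Thus the inequality*
$$(p-1)\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le\frac{n+p-2}{2(p-1)t}\tag{2}$$
*holds in the viscosity sense, and pointwise wherever $\log u$ is differentiable.*

Part (b) is the main theorem of [BGM] (Theorem 1.1 there), and part (a) is their Theorem 1.2. Their assumptions on the initial data are not needed.

### Known proofs

The case $p=2$ is due to Li and Yau [LY]. For general $p$, Banerjee, Garofalo and Mahmoudian [BGM] solve a specially designed family of regularized equations. They prove a Bochner identity and a generalized Newton inequality, and pass to the limit. The limit is identified by a comparison principle, which they state as a hypothesis and support by references.

The simplest previous proof that we know is due to Jeffres and Li [JL, Theorem 1.2]. It also covers weighted manifolds and other operators. It adapts the multi-point maximum principle of Andrews, Hauer and Slegers [AHS1]; see also [AHS2]. Jeffres and Li obtain (a), and then (b), by applying the Crandall–Ishii lemma [CIL, Theorem 3.2] at two independent space-time points. That lemma rests in turn on Alexandrov's theorem on second derivatives of convex functions and on Jensen's lemma.

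### What is new

Our contribution is the proof, which has two independent steps.

1. **A transformation of subsolutions** (Proposition 2). The sharp constant comes from differentiating one test function. A two-point argument uses the equation at both points, and at zero gradient the two directions $e$ need not agree. Our computation uses the equation at one point only, so critical points are not a separate case in it. Granting comparison, as [BGM] do, the proof ends in Section 3.

2. **Comparison without the Crandall–Ishii lemma** (Section 4). Near a nonzero gradient, the equation sees only one fixed trace of the Hessian, so no matrix inequality is needed. A short insertion argument (Lemma 4) supplies the test functions directly. It uses neither semijets nor almost-everywhere differentiability.

Beyond calculus, we use only the second variation of energy, the Arzelà–Ascoli and Weierstrass theorems, and the classical maximum principle for a constant-coefficient operator. Section 5, which is not needed for the Theorem, shows that the constant is already optimal on the round sphere.

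Several ideas have precedents. Deducing a differential inequality from a transformation and comparison goes back to Bénilan and Crandall [BC]. Envelopes and convolutions are combined with comparison in [ALL, ILS]. For the heat equation, relations with the Hopf–Lax semigroup appear in [BGL, K]. Weighted variations of a geodesic are used in [JL], and the passage from (a) to (b) is as in [AHS1, JL]. The quartic penalty comes from [CGG, ES]. Lemma 4 is in the spirit of Savin's linearization at small scales [S], and Armstrong and Smart [AS] gave a different elementary comparison proof for the $\infty$-Laplacian.

## 2. Preliminaries

Set $v=(p-1)\log u$. If $\varphi=\exp(\phi/(p-1))$ and $\nabla\phi\in\mathbb Re$, then
$$\varphi_t-L_e\varphi=\frac{\varphi}{p-1}\big(\phi_t-L_e\phi-|\nabla\phi|^2\big).$$
Hence $v$ solves
$$v_t=L_ev+|\nabla v|^2,\qquad\nabla v\in\mathbb Re,\tag{3}$$
in the sense defined above, with $L_e\phi+|\nabla\phi|^2$ in place of $L_e\phi$.

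We also write $L_e$ for the corresponding constant-coefficient operator on $\mathbb R^n$. The two operators agree at the centre of normal coordinates. Note that $L_e|z|^2=2N$.

Given $x,y\in M$, possibly equal, choose a minimizing geodesic $\gamma:[0,1]\to M$ from $x$ to $y$. Identify the tangent spaces along $\gamma$ with $\mathbb R^n$ by a parallel orthonormal frame. Then $\dot\gamma$ is a constant vector $\omega$, and $|\omega|=d(x,y)$.

**Lemma 1.** *There are a smooth function $E$ and a quadratic form $K$ on $\mathbb R^n\times\mathbb R^n$ such that*
$$d(\exp_x\xi,\exp_y\zeta)^2\le E(\xi,\zeta)=|\omega+\zeta-\xi|^2-K(\xi,\zeta)+O(|\xi|^3+|\zeta|^3)$$
*near the origin. Moreover, $L_e[K(\lambda z,z)]\ge0$ for every $\lambda\in\mathbb R$ and every unit vector $e$ with $\omega\in\mathbb Re$.*

*Proof.* Put $V(r)=(1-r)\xi+r\zeta$ and
$$E(\xi,\zeta)=\int_0^1\big|\partial_r\exp_{\gamma(r)}V(r)\big|^2\,dr .$$
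This function is smooth. It is the energy of a path from $\exp_x\xi$ to $\exp_y\zeta$, so it bounds the squared distance.

Let $R_r(z)=\langle \operatorname{Rm}_{\gamma(r)}(z,\omega)\omega,z\rangle$, a quadratic form with trace $\operatorname{Ric}_{\gamma(r)}(\omega,\omega)$. The first and second variation formulas [dC, Chapter 9] give
$$E(\varepsilon\xi,\varepsilon\zeta)=\int_0^1\Big(|\omega+\varepsilon V'|^2-\varepsilon^2R_r(V)\Big)dr+O(\varepsilon^3).$$
There are no acceleration terms, because the curves $\varepsilon\mapsto\exp_{\gamma(r)}\varepsilon V(r)$ are geodesics. This is the stated expansion, with $K=\int_0^1R_r(V(r))\,dr$.

If $\omega\in\mathbb Re$, then $R_r(e)=0$. Therefore
$$L_e[K(\lambda z,z)]=2\int_0^1\big((1-r)\lambda+r\big)^2\operatorname{Ric}_{\gamma(r)}(\omega,\omega)\,dr\ge0.\qquad\square$$

## 3. Proof of the Theorem

In the next two propositions $T$ is finite, and the equation is imposed on $M\times(0,T)$.

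**Proposition 2.** *Let $v\in C(M\times[0,T])$ be a subsolution of (3). Fix $c>0$ and let $s=s(t)=t/(1+ct)$. Then*
$$w(y,t)=\max_{x\in M}\Big\{v(x,s)-\frac{d(x,y)^2}{4(t-s)}\Big\}-\frac N2\log\frac ts$$
*is a subsolution of (3). It extends continuously to $t=0$, with $w(\cdot,0)=v(\cdot,0)$.*

*Proof.* By compactness, $w$ is continuous for $t>0$. If $x$ is a maximizer, then the maximum lies between $v(y,s)$ and $v(x,s)$, and $d(x,y)^2\le4t\operatorname{osc}v$. Since $t/s\to1$ as $t\to0$, it follows that $w(\cdot,t)\to v(\cdot,0)$ uniformly.

Let $w-\phi$ have a local maximum at $(y,t_0)$, and let $x$ be a maximizer in the definition of $w(y,t_0)$. Take $\omega$ and $E$ from Lemma 1, and put
$$s_0=s(t_0),\qquad\lambda=\frac{s_0}{t_0},\qquad h=t_0-s_0=(1-\lambda)t_0 .$$
The time change satisfies $s'(t_0)=\lambda^2$.

Keeping $x$ and $t_0$ fixed in the definition of $w$, we see that $\phi(\exp_yz,t_0)+E(0,z)/(4h)$ has a local minimum at $z=0$. Hence
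$$q:=\nabla\phi(y,t_0)=-\frac{\omega}{2h}.$$

Now define a smooth function $\psi$ near $(x,s_0)$ by
$$\psi\big(\exp_x\lambda z,\,s(t)\big)=\phi(\exp_yz,t)+\frac{E(\lambda z,z)}{4(t-s(t))}+\frac N2\log\frac t{s(t)}.\tag{4}$$
By the definition of $w$ and Lemma 1,
$$(v-\psi)\big(\exp_x\lambda z,s(t)\big)\le(w-\phi)(\exp_yz,t),$$
with equality at $(z,t)=(0,t_0)$. So $v-\psi$ has a local maximum at $(x,s_0)$.

Differentiate (4) at $(0,t_0)$. For every unit vector $e$ with $q\in\mathbb Re$, Lemma 1 gives
$$\begin{aligned}
\lambda\nabla\psi&=q+\frac{(1-\lambda)\omega}{2h}=\lambda q,\\
\lambda^2\psi_t&=\phi_t-(1-\lambda^2)|q|^2+\frac{N(1-\lambda)}{2t_0},\\
\lambda^2L_e\psi&\le L_e\phi+\frac{2N(1-\lambda)^2}{4h}=L_e\phi+\frac{N(1-\lambda)}{2t_0}.
\end{aligned}$$
Thus $\nabla\psi=\nabla\phi=q$, and subtracting the last two lines yields
$$\phi_t-L_e\phi-|\nabla\phi|^2\le\lambda^2\big(\psi_t-L_e\psi-|\nabla\psi|^2\big).$$
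Since $v$ is a subsolution, the right side is nonpositive for some such $e$. $\square$

**Proposition 3 (comparison).** *Let $w,v\in C(M\times[0,T])$ be a subsolution and a supersolution of (3), respectively. If $w\le v$ at $t=0$, then $w\le v$ everywhere.*

We prove this in Section 4.

*Proof of the Theorem.* Let $v=(p-1)\log u$, and fix $0<s<t<T$. Suppose first that $v$ is continuous up to time $0$. Apply Propositions 2 and 3 on $[0,T']$, where $t<T'<T$, with $c=1/s-1/t$. The conclusion $w(y,t)\le v(y,t)$ reads
$$v(x,s)-v(y,t)\le\frac{d(x,y)^2}{4(t-s)}+\frac N2\log\frac ts\qquad\text{for all }x,y\in M.\tag{5}$$
In general, apply this to $v(\cdot,\cdot+\delta)$ and let $\delta\downarrow0$. Dividing (5) by $p-1$ and exponentiating gives (a).

Next let $v-\phi$ have a local minimum at $(y,t)$, where $\phi$ is differentiable, and put $q=\nabla\phi(y,t)$. Take $x=\exp_y(2hq)$ and $s=t-h$ in (5). For small $h>0$,
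$$\phi(x,t-h)-\phi(y,t)\le v(x,t-h)-v(y,t)\le h|q|^2+\frac N2\log\frac t{t-h}.$$
Divide by $h$ and let $h\downarrow0$. The left side tends to $2|q|^2-\phi_t$, so
$$|\nabla\phi|^2-\phi_t\le\frac N{2t}.$$
Replacing $\phi$ by $(p-1)\phi$ gives (b). Where $\log u$ is differentiable, take $\phi=\log u$ in (b) to obtain (2) pointwise. $\square$

## 4. An elementary proof of comparison

The following lemma takes the place of the Crandall–Ishii lemma. For a polynomial $H$ on $\mathbb R^n$, write $H_r(z)=r^2H(z/r)$.

**Lemma 4.** *Fix a unit vector $e\in\mathbb R^n$ and numbers $m\in\mathbb R$ and $C,\eta>0$. Let $F,G$ be continuous near the origin of $\mathbb R^n\times\mathbb R$ and vanish at the origin. Suppose that*
$$F(\xi,\sigma)-G(\zeta,\tau)\le C|\xi-\zeta|^2-\eta|\zeta|^2\tag{6}$$
*for all small $(\xi,\sigma)$ and $(\zeta,\tau)$. Then there is a polynomial $H$ with $L_eH=m$ such that, along a sequence $r\downarrow0$, one of the following holds:*

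*(i) $F(\xi,\sigma)-H_r(\xi)-\sigma^2$ has a local maximum at distance $O(r)$ from the origin;*

*(ii) $G(\zeta,\tau)-H_r(\zeta)+\tau^2$ has a local minimum at distance $O(r)$ from the origin.*

*Proof.* Fix a small $\rho>0$. For $0<r\le\rho$ and $|z|\le1$, put
$$f_r(z)=\max\big\{r^{-2}F(r\xi,\sigma)-C|\xi-z|^2:\ |\xi|\le1,\ |\sigma|\le\rho\big\}.$$
By (6),
$$r^{-2}F(rz,\sigma)\le f_r(z)\le r^{-2}G(rz,\tau)-\eta|z|^2\qquad(|\sigma|,|\tau|\le\rho).\tag{7}$$
In particular $f_r(0)=0$. Each $f_r$ is $4C$-Lipschitz, being a maximum of such functions. By Arzelà–Ascoli, $f_r\to f$ uniformly along a sequence $r\downarrow0$.

By Weierstrass, there is a polynomial $P$ with $f<P<f+\eta$ on the unit sphere. We correct it by a classical device [ABR, Chapter 5]. The linear map $S\mapsto L_e[(1-|z|^2)S]$ sends the polynomials of degree at most $j$ to themselves, for each $j$. It is injective by the maximum principle in the unit ball, hence surjective. So some $H=P+(1-|z|^2)S$ satisfies $L_eH=m$.

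Since $H=P$ on the unit sphere, (7) gives, for small $r$ in the sequence,
$$F<H_r<G\qquad\text{on }\{|z|=r\}\times[-\rho,\rho].$$

Suppose $H(0)\le0$. Then $F-H_r-\sigma^2$ is nonnegative at the origin. Its maximum over $\{|\xi|\le r\}\times[-\rho,\rho]$ is therefore attained at a point with $|\xi|<r$ and
$$\sigma^2\le F-H_r\le r^2\max_{|z|\le1}|f_r-H|=O(r^2).$$
This point is interior for small $r$, which gives (i).

If $H(0)>0$, then $G-H_r+\tau^2$ is negative at the origin. Its minimum over the same set is attained at a point with $|\zeta|<r$ and $\tau^2\le H_r-G\le r^2\max|f_r-H|$. This gives (ii). $\square$

*Proof of Proposition 3.* Suppose the conclusion fails. Then, for some $\varepsilon>0$, the function $w-v-\varepsilon/(T-t)$ is positive somewhere in $M\times[0,T)$. For $k>0$, let $(x,s,y,t)$ maximize
$$w(x,s)-v(y,t)-k\,d(x,y)^4-\theta(s,t),\qquad\theta(s,t)=k(s-t)^2+\frac\varepsilon{T-t},$$
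over $M\times[0,T]\times M\times[0,T)$.

The maximum is positive. Hence $w(x,s)-v(y,t)>\varepsilon/T$, the time $t$ stays away from $T$ uniformly in $k$, and $d(x,y)+|s-t|\to0$ as $k\to\infty$. By uniform continuity and the initial ordering, we can fix $k$ so large that $0<s,t<T$. Put
$$\alpha=\theta_s(s,t),\qquad\beta=-\theta_t(s,t),\qquad\text{so that}\quad\alpha-\beta=\frac{\varepsilon}{(T-t)^2}>0 .$$

If $x=y$, freeze one of the two space-time points and vary the other. This gives smooth test functions for $w$ and for $v$ whose spatial gradients and Hessians vanish at the contact points. Hence $\alpha\le0\le\beta$, a contradiction.

So $x\ne y$. With the notation of Lemma 1, put
$$e=\frac{\omega}{|\omega|},\qquad q=-4k|\omega|^2\omega\ne0,\qquad Q(\zeta)=2k|\omega|^2K(\zeta,\zeta).$$
Then $L_eQ\ge0$. Fix $\eta>0$ with $8N\eta<\alpha-\beta$. Square the expansion of $E$, and note that
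$$K(\xi,\zeta)=K(\zeta,\zeta)+O\big(|\zeta||\xi-\zeta|+|\xi-\zeta|^2\big).$$
By Young's inequality and Taylor's formula, there is $C>0$ such that, near the origin,
$$\begin{aligned}
kE(\xi,\zeta)^2&\le k|\omega|^4+q\cdot(\xi-\zeta)-Q(\zeta)+\eta|\zeta|^2+C|\xi-\zeta|^2,\\
\theta(s+\sigma,t+\tau)&\le\theta(s,t)+\alpha\sigma-\beta\tau+C\sigma^2+C\tau^2 .
\end{aligned}$$
Since $(x,s,y,t)$ is a maximum point, (6) therefore holds for
$$\begin{aligned}
F(\xi,\sigma)&=w(\exp_x\xi,s+\sigma)-w(x,s)-\big[q\cdot\xi+\alpha\sigma+C\sigma^2\big],\\
G(\zeta,\tau)&=v(\exp_y\zeta,t+\tau)-v(y,t)-\big[q\cdot\zeta+\beta\tau-C\tau^2+Q(\zeta)-2\eta|\zeta|^2\big].
\end{aligned}$$

Apply Lemma 4 with $m=\frac12(\alpha+\beta)-|q|^2$. In normal coordinates, it provides either the upper test functions
$$q\cdot\xi+\alpha\sigma+(C+1)\sigma^2+H_r(\xi)\qquad\text{for }w,$$
or the lower test functions
$$q\cdot\zeta+\beta\tau-(C+1)\tau^2+Q(\zeta)-2\eta|\zeta|^2+H_r(\zeta)\qquad\text{for }v.$$

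The contact points are at distance $O(r)$ from the origin. There $DH_r=O(r)$, $D^2H_r=O(1)$ and $L_eH_r=m$. So the Hessians of the test functions stay bounded, and their gradients tend to $q\neq0$. In particular, the unit vectors in the viscosity inequalities tend to $e$, up to sign. Also, the metric tends to the Euclidean one and the Christoffel symbols tend to zero.

We may therefore let $r\to0$ in the viscosity inequalities. In case (i) we obtain
$$\alpha\le m+|q|^2=\frac{\alpha+\beta}2<\alpha .$$
In case (ii) we obtain
$$\beta\ge m+L_eQ-4N\eta+|q|^2\ge\frac{\alpha+\beta}2-4N\eta>\beta .$$
Both are impossible. $\square$

This completes the proof of the Theorem.

## 5. Sharpness

In [BGM], optimality of the constant is shown by a limit of large flat tori. Here is a direct argument on one manifold.

**Proposition 5.** *On the unit sphere $S^n$, inequality (2) fails for some smooth positive solution if its right side is replaced by $a'/t$ with $a'<a$.*

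*Proof.* Let $\chi$ be a coordinate function of $\mathbb R^{n+1}$ restricted to $S^n$. Then $|\nabla\chi|^2=1-\chi^2$ and $\nabla^2\chi=-\chi g$, where $g$ is the metric. If $\nabla\chi\in\mathbb Re$, then
$$L_e[U(\chi)]=(p-1)(1-\chi^2)U''-N\chi U'=:\mathcal AU .$$
For an integer $k\ge2$, let $U_0=((1+\chi)/2)^k$. The operator $\mathcal A$ preserves polynomials of degree at most $k$. So $U=\exp(t\mathcal A)U_0$ is smooth, and it is a viscosity solution of (1) by the ellipticity of $L_e$. Since $\mathcal AU_0\ge-NkU_0$, the classical maximum principle gives $U\ge \exp(-Nkt)U_0$.

We have $(1-\chi^2)^{a-1}\mathcal AU=(p-1)\big((1-\chi^2)^aU'\big)'$. Hence $\int_{-1}^1U\,(1-\chi^2)^{a-1}d\chi$ is constant in time. At $t=0$ it is a beta integral of size $O(k^{-a})$. The positive solution $u=U+k^{-a}$ therefore satisfies
$$\max u(\cdot,1/k)\ge \exp(-N),\qquad\min u(\cdot,1)=O(k^{-a}).$$

Suppose (2) holds with $a'/t$ on the right. Along any path $\gamma$, completing the square gives
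$$\frac d{dt}\log u(\gamma(t),t)\ge-\frac{|\dot\gamma|^2}{4(p-1)}-\frac{a'}t.$$
Integrate over $[1/k,1]$ along a minimizing geodesic from a maximum point of $u(\cdot,1/k)$ to a minimum point of $u(\cdot,1)$. This yields $\exp(-N)=O(k^{a'-a})$ as $k\to\infty$, so $a'\ge a$. $\square$

## References

[ABR] S. Axler, P. Bourdon, W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.

[AHS1] B. Andrews, D. Hauer, J. Slegers, *A multi-point maximum principle to prove global Harnack inequalities for Schrödinger operators*, arXiv:2509.07575.

[AHS2] B. Andrews, D. Hauer, J. Slegers, *A multi-point maximum principle to prove the global Harnack inequality for the doubly nonlinear heat equation*, arXiv:2610.21732.

[ALL] O. Alvarez, J.-M. Lasry, P.-L. Lions, *Convex viscosity solutions and state constraints*, J. Math. Pures Appl. 76 (1997), 265–288.

[AS] S. N. Armstrong, C. K. Smart, *An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions*, Calc. Var. Partial Differential Equations 37 (2010), 381–384.

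[BC] P. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23–39.

[BGL] D. Bakry, I. Gentil, M. Ledoux, *On Harnack inequalities and optimal transportation*, arXiv:1210.4650.

[BGM] A. Banerjee, N. Garofalo, H. Mahmoudian, *A nonlinear Li-Yau inequality and its consequences*, arXiv:2608.28881.

[CGG] Y.-G. Chen, Y. Giga, S. Goto, *Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations*, J. Differential Geom. 33 (1991), 749–786.

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[dC] M. P. do Carmo, *Riemannian Geometry*, Birkhäuser, 1992.

[ES] L. C. Evans, J. Spruck, *Motion of level sets by mean curvature. I*, J. Differential Geom. 33 (1991), 635–681.

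[ILS] K. Ishige, Q. Liu, P. Salani, *Parabolic Minkowski convolutions of viscosity solutions to fully nonlinear equations*, arXiv:1903.08676.

[JL] T. Jeffres, X. Li, *Li-Yau and Harnack estimates for nonlinear parabolic equations*, arXiv:2610.09009.

[K] K. Kuwada, *Space-time Wasserstein controls and Bakry-Ledoux type gradient estimates*, arXiv:1308.5471.

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986), 153–201.

[S] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007), 557–578.
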